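\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\osc}{\rho_{\mathrm{osc}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title{A global Kashiwara--Vergne theorem for invariant distributions on Lie groups}
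\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near the identity of a Lie group $G$, the Duflo map transforms convolution of invariant distributions on $\g$ into convolution on $G$. We study this formula on the whole of an arbitrary connected Lie group. It can fail only if points of the two supports generate a subalgebra containing the oscillator algebra. Even then it holds if the rotation angles of such pairs have sum bounded by a constant less than $2\pi$. The bound $2\pi$ is sharp.

In particular, the formula holds globally, whenever it makes sense, if one factor has compact support or if $G$ is reductive, complex or exponential. We also extend the theorem of Andler, Dvorsky and Sahi on bi-invariant differential operators from the germ at $0$ to the entire regular set of the exponential map.
\end{abstract}

\section{Introduction}

In \cite{KV}, M.~Kashiwara and M.~Vergne proposed an extension of Duflo's isomorphism \cite{Du} to invariant distributions. Let $G$ be a connected real Lie group with Lie algebra $\g$, and set
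\[
j(x)=\det\frac{\sinh(\ad x/2)}{\ad x/2},\qquad q=j^{1/2},\qquad \eta(u)=\exp_*(uq).
\]
Their conjecture was that invariant distributions $u,v$ on $\g$ with suitable supports satisfy
\begin{equation}\label{main}
\eta(u*_\g v)=\eta(u)*_G\eta(v)
\end{equation}
near the identity, and they proved this for solvable $\g$. Andler, Dvorsky and Sahi \cite{ADS} used Kontsevich's $\star$-product \cite{Ko} to prove it for all $\g$ when $v$ is supported at $0$. General germs were treated in \cite{AST} (see also \cite{Mo}), and the underlying conjecture on the Campbell--Hausdorff series was proved in \cite{AM} and again in \cite{AT}.

For general $G$ these results are local. For compact $G$, however, Dooley and Wildberger \cite{DW1} showed that (\ref{main}) holds on the whole group. Their ``wrapping formula'' has a version for semidirect products of compact groups and vector groups \cite{DW2}. The case where both factors have compact support and $j$ has a global square root is noted in \cite[\S2.2]{AM}. In this paper we consider (\ref{main}) globally for every $G$.

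We first specify $q$ away from $0$. Let $\fr$ be the radical of $\g$, and write $j=j_\fr\,j_{\g/\fr}$. The nonzero eigenvalues of $\ad x$ on $\g/\fr$ come in opposite pairs, so $j_{\g/\fr}$ has an entire square root equal to $1$ at $0$. We multiply it by the nonnegative square root of $j_\fr\geq0$ and call the product $q$. It is analytic near every closed invariant set on which $\exp$ is proper (Lemma \ref{proper}). Thus $\eta(u)$ is defined whenever $u$ is invariant and $\exp$ is proper on its support.

From now on $u,v$ are nonzero invariant distributions on $\g$ with supports $A,B$. We call $(u,v)$, or $(A,B)$, \emph{convolvable} if $(x,y)\mapsto x+y$ is proper on $A\times B$, and \emph{admissible} if $(x,y)\mapsto e^{x+y}$ is proper on $A\times B$. Admissibility is the usual support condition for the left side of (\ref{main}) to be defined.

The \emph{oscillator algebra} is $\R h\oplus\C\oplus\R c$, with $c$ central and
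\begin{equation}\label{oscalg}
[h,w]=iw,\qquad [w,w']=\operatorname{Im}(\bar ww')\,c\qquad(w,w'\in\C).
\end{equation}
We say that $(x,y)$ is an \emph{oscillator pair} if the Lie algebra generated by $x$ and $y$ contains a copy of it. Put
\[
\rho(x)=\max\{|\operatorname{Im}\lambda|:\lambda\text{ is an eigenvalue of }\ad x\}.
\]
Let $\osc(A,B)$ be the supremum of $\rho(x)+\rho(y)$ over the oscillator pairs in $A\times B$, and $0$ if there are none. Our main result is the following.

\begin{theorem}\label{T-main}
Let $G$ be any connected Lie group, and let $(u,v)$ be admissible with $\osc(A,B)<2\pi$. Then $(x,y)\mapsto e^xe^y$ is proper on $A\times B$, so that the right side of (\ref{main}) is defined, and (\ref{main}) holds on all of $G$.
\end{theorem}

One might hope that (\ref{main}) holds whenever both sides are defined. This is false, and the constant $2\pi$ cannot be increased.

\begin{theorem}\label{T-sharp}
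Let $G$ be the simply connected oscillator group and let $\pi<a<2\pi$. There is an admissible pair of invariant positive measures with $\osc(A,B)=2a$ for which the two sides of (\ref{main}) are defined and have different supports.
\end{theorem}

Since the supports differ, no other choice of the square root $q$ repairs the formula. On the other hand, in many cases there are no oscillator pairs at all.

\begin{corollary}\label{C-classes}
Formula (\ref{main}) holds on all of $G$ in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is arbitrary, $\exp$ is proper on $A$, and $B$ is compact.
\item[(b)] $(u,v)$ is admissible, and $G$ is complex, or $G$ is exponential, or $[\g,\fr]$ is abelian.
\end{enumerate}
\end{corollary}

The last class contains all reductive groups, as well as the Euclidean and Poincar\'e groups. For $B=\{0\}$, part (a) is the global form of \cite[Theorem 1.5]{ADS}.

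Some convolvable pairs are not admissible. The standard examples are supported in the forward light cone of $\mathfrak{sl}_2(\R)$. For such pairs we have a statement on the Lie algebra. Let
\[
V=V(\g)=\{x\in\g:\rho(x)<2\pi\}.
\]
In the simply connected group, $\exp$ is injective on $V$ (Lemma \ref{exp}). Let $\D$ be the open set of $(x,y)\in V\times V$ such that $e^xe^y\in\exp V$ and such that, for each simple quotient $\s$ of $\g$, the arc $e^{sx}e^{sy}$, $0\le s\le1$, projects into $\exp V(\s)$ in the simply connected group of $\s$. On $\D$ put
\[
Z(x,y)=\log(e^xe^y)\in V,\qquad \kappa(x,y)=q(x)q(y)/q(Z(x,y)).
\]
By \cite{AST} and \cite{Sh}, the product $u\star v=Z_*\big(\kappa\cdot(u\otimes v)|_\D\big)$ extends the Kontsevich $\star$-product of distributions supported at $0$.

\begin{theorem}\label{T-star}
Let $(u,v)$ be convolvable, with $\rho(x)+\rho(y)<2\pi$ on $A\times B$. Then $Z:\D\cap(A\times B)\to V$ is proper, and $u\star v=u*_\g v$ on $V$.
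\end{theorem}

Finally we consider differential operators, for which no support condition is needed. Let $p$ be an invariant distribution supported at $0$, and put $\partial_p\phi(x)=\langle p,\phi(x+\cdot)\rangle$. The operator $f\mapsto\langle\eta(p),f(g\,\cdot)\rangle$ on $G$ pulls back under $\exp$ to an operator $\Delta_p$ on $\{j\neq0\}$. Let $\adj_1,\adj_2,\dots$ be the adjoint vector fields attached to a basis of $\g$.

\begin{theorem}\label{T-op}
On the whole set $\{j\ne0\}\subset\g_\C$ we have
\[
q^{-1}\circ\partial_p\circ q-\Delta_p=\sum_i\adj_i\circ M_i,
\]
where the $M_i$ are differential operators whose coefficients are entire functions divided by powers of $j$.
\end{theorem}

The germ of this statement at $0$ is \cite[Theorem 1.4]{ADS}, from which we deduce it.

\begin{corollary}\label{C-op}
(a) If $Q$ is an invariant eigendistribution on $G$, then $q^{-1}\exp^*Q$ is an invariant eigendistribution on all of $\{j\ne0\}\subset\g$.

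(b) If $G$ is simply connected, every nonzero bi-invariant differential operator has an invariant fundamental solution on $\exp V$.
\end{corollary}

For semisimple groups, (a) goes back to Harish-Chandra \cite{HC}. Fundamental solutions on a neighborhood of the identity were found by Duflo \cite{Du}. The constant $2\pi$ is sharp in (b) too: for $SU(2)$ we have $\exp V=G\setminus\{-1\}$, and the Laplacian has no fundamental solution on $G$.

The proofs of Theorems \ref{T-main} and \ref{T-star} start from the local theorem of \cite{AM} and continue it in a scaling parameter $t$. This parameter and the associated flow come from \cite{KV} (see also \cite{Ro}), and analyticity in $t$ was exploited in \cite{AST}. The new ingredients are a description of convolvable supports (Section 3), a method for passing the singular set of $\exp$ (Section 4), and a completeness theorem for the flow, combined with Holmgren's theorem (Section 5). The condition $\osc<2\pi$ is only sufficient. We do not treat the borderline value $2\pi$, nor compute the defect in (\ref{main}) beyond it.

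\section{Relevant facts}

Distributions are functionals on $C_c^\infty$. We put $\n=[\g,\fr]$ and $\fl=\g/\n$. The algebra $\fl$ is reductive, and $\n$ acts nilpotently in every finite-dimensional $\g$-module. Hence $j$, $q$ and $\rho$ depend only on the image $\bar x\in\fl$ of $x$. We write $\n=\n_1\supset\n_2\supset\cdots$ for the descending central series and call the $\fl$-modules $\n_k/\n_{k+1}$ the \emph{layers}. The function $q$ is analytic on $\g^\circ=\{j_\fr\ne0\}$.

\subsection{The exponential map}

\begin{lemma}\label{proper}
A closed invariant set on which $\exp$ is proper lies in $\g^\circ$.
\end{lemma}

\begin{proof}
If $j_\fr(x)=0$, there are $0\ne w\in\fr$ and an integer $n>0$ with $(\ad x)^2w=-(2\pi n)^2w$. Then $w\in\n$, $[x,w]\ne0$ and $e^{\ad x}w=w$. So $e^{t\ad w}x$ is a nonconstant polynomial curve in the orbit of $x$, along which $\exp$ is constant.
\end{proof}

The next lemma is essentially classical (compare \cite{LT}).

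\begin{lemma}\label{exp}
Let $G$ be simply connected, real or complex.
\begin{enumerate}
\item[(a)] If $j(z)\neq0$, then $\exp$ maps $z+\n$ bijectively onto $e^z\exp\n$.
\item[(b)] $\exp$ is a diffeomorphism from $V$ onto an open set.
\item[(c)] If $\g$ is semisimple and $r<2\pi$, then $\exp$ is proper on $\{\rho\le r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a$ in an abelian ideal we have
\begin{equation}\label{abelian}
e^{z+a}=e^z\exp\Big(\frac{1-e^{-\ad z}}{\ad z}\,a\Big).
\end{equation}
This gives (a), layer by layer. By (a) and complexification, it suffices to prove (b) and (c) for complex semisimple $G$.

Let $e^z=e^{z'}$ with $z,z'\in V$. Since $\ker(e^{\ad z}-1)=\ker\ad z$, the two elements commute. Hence their nilpotent parts agree, and their semisimple parts lie in one Cartan subalgebra and differ by $2\pi i$ times an element of the coroot lattice. Their imaginary parts, divided by $2\pi$, satisfy $|\alpha|<1$ for all roots $\alpha$. Two such points cannot differ by a nonzero element of the lattice. Indeed, the closed alcove is a strict fundamental domain for the affine Weyl group, and its points off the affine wall have stabilizers in the finite Weyl group. This proves (b).

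Suppose that $\rho(z_n)\le r$ and $e^{z_n}\to g$. The semisimple parts of the $z_n$ are conjugate to a bounded sequence in a Cartan subalgebra. Let $h$ be a limit point of that sequence. The semisimple part of $g$ is conjugate to $e^h$, and $h$ and $e^h$ have the same centralizer in $\g$. So $g\in\exp V$, and $z_n$ converges by (b).
\end{proof}

Let $Y(s)$ be a path in $V$ and put $w=e^{-Y}\frac{d}{ds}e^Y$. Then $\dot Y=\frac{\ad Y}{1-e^{-\ad Y}}w=w+[Y,b]$ with $b(s)$ smooth. Solving $k^{-1}\dot k=b$, $k(0)=1$, we get
\begin{equation}\label{gauge}
\Ad(k(s))Y(s)=Y(0)+\int_0^s\Ad(k(s'))\,w(s')\,ds'.
\end{equation}

\subsection{The local theorem}

For a map $F$ from $\g^2$ to $\g$ or $\g^2$ that vanishes at the origin, we write $F_t(x,y)=t^{-1}F(tx,ty)$. For scalar functions we write $f_t(x,y)=f(tx,ty)$. Alekseev and Meinrenken \cite[\S2.4 and \S3]{AM} prove that there are smooth functions $\beta^i(t,x,y)$, defined when $(tx,ty)$ is near the origin, such that
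\begin{equation}\label{AM}
\partial_t(\kappa_t\,\phi\circ Z_t)=\sum_iL_i(\beta^i\kappa_t\,\phi\circ Z_t)\qquad\text{for all smooth }\phi.
\end{equation}
Here the $L_i$ are the adjoint vector fields of $\g\oplus\g$.

\begin{lemma}\label{local}
Let $(A,B)$ be convolvable and $Q\subset\g$ compact. Let $\chi\in C_c^\infty(\g^2)$ equal $1$ near $\{(x,y)\in A\times B:x+y\in Q\}$. There is $t_0>0$ such that
\[
\langle u\otimes v,\chi\kappa_t\,\phi\circ Z_t\rangle=\langle u*_\g v,\phi\rangle\qquad(0\le t\le t_0)
\]
for all $\phi$ supported in $Q$ and all invariant $u,v$ supported in $A,B$.
\end{lemma}

\begin{proof}
For small $t$, the map $Z_t$ sends $(A\times B)\cap\supp d\chi$ outside $Q$. So (\ref{AM}) and invariance show that the left side does not depend on $t$.
\end{proof}

\subsection{Analytic wave front sets}

We use three properties of the analytic wave front set $\WF_a$; see \cite[\S\S8.4--8.6]{Ho}.
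\begin{enumerate}
\item[(W1)] If $\omega$ is invariant under an analytic vector field, then all covectors in $\WF_a(\omega)$ vanish on that field. Multiplication by an analytic function does not enlarge $\WF_a$.
\item[(W2)] Let $\Phi$ be analytic and proper on $\supp\omega$. Each covector in $\WF_a(\Phi_*\omega)$ pulls back, at some point of $\supp\omega$, to $0$ or to an element of $\WF_a(\omega)$.
\item[(W3)] (Holmgren's theorem.) If the restriction to $\supp\omega$ of a smooth real function $\psi$ has a minimum at $m$, and $d\psi(m)\ne0$, then $d\psi(m)\in\WF_a(\omega)$.
\end{enumerate}

\subsection{Invariant cones}

Let $\s=\fk\oplus\fp$ be a Cartan decomposition of a noncompact simple Lie algebra, with Killing form $(\cdot|\cdot)$, adjoint group $S$ and maximal compact subgroup $K$. There is a nonzero $K$-fixed vector exactly when $\s$ is Hermitian. The fixed vectors then form a line $\R h\subset\fk$, where $\ad h$ is a complex structure on $\fp$. Put
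\[
C=\{w\in\s:(w|gh)\le0\text{ for all }g\in S\},\qquad \ell(w)=-(w|h).
\]
For $X\in\fk$ let $H(X)$ be the symmetric operator $-\ad h\,\ad X$ on $\fp$. The following facts are standard \cite{Vi,Ne}. The set $C$ is a closed invariant convex cone, and $\ell(w)\geq c|w|$ on $C$ for some $c>0$. We have $C\cap\fk=\{H\geq0\}$, and this is also the projection of $C$ to $\fk$. The natural map $S\times_K\{H>0\}\to\operatorname{int}C$ is a diffeomorphism.

Since $\fk_\C=[\fp^+,\fp^-]$, for $X\in C\cap\fk$ the number $\rho(X)$ is the largest eigenvalue of $H(X)$.

\section{Convolvable supports}

In this section $(A,B)$ is convolvable. We use repeatedly that the pairs in $A\times B$ with a given sum form a bounded set. In particular, for $(x,y)\in A\times B$,
\begin{equation}\label{bounded}
e^{t\ad a}x\ \text{ and }\ e^{t\ad a}y\ \text{ are bounded for }t\in\R\text{ whenever }[a,x+y]=0.
\end{equation}

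\begin{lemma}\label{herm}
Suppose that $x\in A$ and $y\in B$ both have nonzero image in a noncompact simple quotient $\s$ of $\g$. Then $\s$ is Hermitian, and both images lie in $C$ for a suitable sign of $h$. Moreover, $(A,B)$ is not admissible.
\end{lemma}

\begin{proof}
Let $O_1,O_2\subset\s$ be the orbits of the two images. Take $x'\in O_1$, $y'\in O_2$ and $z'=x'+y'$. Let $U$ be a subquotient of $\s_\C$ that is irreducible under $x',y'$. By Burnside's theorem and (\ref{bounded}), conjugation by $e^{tz'}$ is bounded on $\operatorname{End}U$. So all eigenvalues of $z'$ on $U$ have the same real part, namely $\operatorname{Re}\tr_U(x'+y')/\dim U$. This is bounded in terms of the spectral radii of $x'$ and $y'$. Therefore $(z'|z')$, and with it $(x'|y')$, is bounded above on $O_1\times O_2$.

The orbits $O_i$ are unbounded, so their closed convex hulls have nonzero invariant recession cones $C_i$. The Killing form is nonpositive on $C_1\times O_2$, on $O_1\times C_2$ and on $C_1\times C_2$. Thus $C_i\ne\s$, and $C_i$ is pointed because $\s$ is simple. Averaging over $K$ gives a nonzero fixed vector in each $C_i$. Hence $\s$ is Hermitian. Since $(h|h)<0$, we can choose the sign of $h$ so that $h\in C_1\cap C_2$. It follows that $O_1,O_2\subset C$.

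Now suppose that $(A,B)$ is admissible, so that $\exp$ is proper on $A+B$. Since $O_1$ is unbounded and $O_2$ spans $\s$, the function $(z'|z')$ is unbounded below. So $\rho$, computed in $\s$, is unbounded on the connected set $O_1+O_2$. Choose $z\in A+B$ whose image $z'\in O_1+O_2$ has $\rho(z')=2\pi n$, with $n$ a positive integer.

Write $z'=\lim z_k$ with $z_k\in\operatorname{int}C$. For each $k$ there is a unit vector $w_k$, conjugate to an element of $\fp$, with $(\ad z_k)^2w_k=-\rho(z_k)^2w_k$. A limit point $w'$ satisfies $(\ad z')^2w'=-(2\pi n)^2w'$, and $\ad w'$ has real spectrum. By Lemma \ref{proper}, $(\ad z)^2+(2\pi n)^2$ is invertible on $\fr$, so $w'$ lifts to an element $w\in\g$ of its kernel. Then $\exp$ is constant on the curve $e^{t\ad w}z$ in $A+B$. This curve is unbounded, since $[w',z']\ne0$ and $\ad w'$ has real spectrum. This is a contradiction.
\end{proof}

\begin{lemma}\label{solv}
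Suppose that $(x,y)\in A\times B$ generates a solvable algebra $\h$ and is not an oscillator pair. Then $[\h,\h]=\fu_1\oplus\fu_2$ is abelian, each $\fu_i$ is an ideal, and
\[
x=x_0+p_1+p_2,\qquad y=y_0-p_1-p_2,
\]
where $p_i\in\fu_i$ and $[x_0,y_0]=[y_0,\fu_1]=[x_0,\fu_2]=0$.
\end{lemma}

\begin{proof}
Let $\ft$ be the centralizer of $z=x+y$ in $\h$. By (\ref{bounded}), each element of $\ft$ acts on $\h$ semisimply with imaginary spectrum. So $\h=\ft\oplus\fu$ with $\fu=[z,\h]$. The elements of $\ft\cap[\h,\h]$ also act nilpotently, so they are central.

Let $w\in\fu_\C$ be an eigenvector of $\ad z$. Then $[w,\bar w]$ is central. It must vanish, since otherwise $z$, $\operatorname{Re}w$ and $\operatorname{Im}w$ generate an oscillator algebra. By polarization, eigenspaces with opposite nonzero eigenvalues commute. Thus $\fu$ is an ideal. The quotient $\h/\fu\cong\ft$ is generated by $x$ and the central element $z$, so it is abelian. Hence $\fu=[\h,\h]$, which is nilpotent. Let $x_0,y_0$ be the $\ft$-components of $x,y$.

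Let $\fu^k$ be the descending central series of $\fu$. Since $\ad z$ is invertible on $\fu^k$, the set $z+\fu^k$ is a single orbit of $\exp\fu^k$. Suppose that $a,b\in\fu^k$ and $[a,x]+[b,y]\in\fu^{k+1}$. Then $(e^{t\ad a}x,e^{t\ad b}y)$ is conjugate under $\exp\fu^{k+1}$ to a pair with sum $z$. The first entry of that pair is $x+t[a,x]$ modulo $\fu^{k+1}$, so boundedness gives $[a,x]\in\fu^{k+1}$. Thus the images of $\ad x_0$ and $\ad y_0$ on $\fu^k/\fu^{k+1}$ meet only in $0$.

These two operators commute and are semisimple, so their product vanishes on $\fu$. Hence $\fu=\fu_1\oplus\fu_2$, where $\fu_1$ and $\fu_2$ are the kernels of $\ad y_0$ and $\ad x_0$ in $\fu$. Comparing weights gives $[\fu_1,\fu_2]=0$. Write $x-x_0=p_1+p_2$ accordingly.

For $a\in\fu_1$ put $p(t)=e^{t\ad a}p_1$. Then $y_0-p(t)-p_2$ is conjugate to $y$. Also $x_0+p(t)+p_2$ is conjugate to $x$, because $x_0+\fu_1$ is a single orbit of $\exp\fu_1$. The sum of these elements is $z$, so the polynomial $p(t)$ is bounded, hence constant. Thus $p_1$, and likewise $p_2$, is central in $\fu$. Since $x$ and $y$ generate $\h$, it follows that $\fu$ is abelian.
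\end{proof}

\begin{lemma}\label{layers}
Let $(A,B)$ be admissible without oscillator pairs.
\begin{enumerate}
\item[(a)] If $(x,y)\in A\times B$ and $[x,y]\in\n$, then $\ad x\,\ad y$ is nilpotent on every layer.
\item[(b)] There is a decomposition into ideals $\g=\g_0\oplus\g_1$, with $\g_0$ compact semisimple, such that the projection $B_1$ of $B$ to $\g_1$ satisfies $[A,B_1]\subset\n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w\in\n_k$ and $y'=e^{t\ad w}y$. The pair $(x,y')$ generates a solvable algebra, so $[x,[y',[x,y']]]=0$ by Lemma \ref{solv}. Differentiating at $t=0$ gives $(\ad x\,\ad y)^2w\in\n_{k+1}$.

(b) Let $\fk$ be a simple ideal of $\fl$ in which some $x\in A$ and $y\in B$ have nonzero components $x_\fk,y_\fk$. By Lemma \ref{herm}, every such ideal is compact. So after conjugating $y$ we may assume that $[\bar x,\bar y]=0$, with $x_\fk,y_\fk$ in one Cartan subalgebra. We may also replace $y_\fk$ by $\sigma y_\fk$, for any $\sigma$ in the Weyl group.

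Suppose that a complexified layer has an irreducible subquotient $U\otimes U'$, where $U$ is a nontrivial $\fk$-module and $U'$ is a module for the complementary ideal. By (a), there are constants $\lambda,\lambda'$ such that
\[
(\nu(x_\fk)+\lambda)\,(\nu(\sigma y_\fk)+\lambda')=0
\]
for all weights $\nu$ of $U$ and all $\sigma$. A nonzero linear form is never constant on a nonzero orbit of an irreducible Weyl group. So we can choose first $\nu\neq0$ and then $\sigma$ to make both factors nonzero, which is a contradiction.

Hence a Levi lift of $\fk$ centralizes $\fr$ and is a direct summand of $\g$. Let $\g_0$ be the sum of these lifts.
\end{proof}

\section{Convolution without oscillator pairs}

Let $G_c$ be the compact subgroup of $G$ whose Lie algebra is the sum of the compact simple ideals of $\g$.

\begin{proposition}\label{P-noosc}
If $(A,B)$ is admissible without oscillator pairs, then the conclusions of Theorem \ref{T-main} hold, and $e^Ae^B\subset e^{A+B}G_c$.
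\end{proposition}

Until the last step of the proof, we assume also that $[A,B]\subset\n$. Then in each simple ideal of $\fl$ one of $A,B$ has image $0$. Together with Lemma \ref{layers}(a), this gives
\begin{equation}\label{mult}
j(t(x+y))=j(tx)j(ty),\qquad q(x+y)=q(x)q(y)
\end{equation}
for $(x,y)\in A\times B$ and $t\in\C$. The first identity also holds for $j_\fr$. So by Lemma \ref{proper}, the sets $A+B$, $A$ and $B$ all lie in $\g^\circ$.

\subsection{A change of variables}

Define meromorphic functions $a,b$ by
\[
1+\lambda^2a(\lambda)=\frac\lambda2\coth\frac\lambda2,\qquad 1-\lambda^2b(\lambda)=\frac{\lambda/2}{\sinh(\lambda/2)}.
\]
Fix a linear projection $\pr_\n:\g\to\n$. For $x,y\in\g^\circ$ put
\begin{gather*}
\alpha=a(\ad x|_\n)\pr_\n[x,y],\qquad \beta=b(\ad y|_\n)\pr_\n[x,y],\\
\theta(x,y)=(x',y')=(e^{\ad\alpha}x,e^{\ad\beta}y),\qquad \delta=\det d\theta,\\
\Theta(x,y)=(e^{\ad y'/2}x',y'),\qquad \mu(x,y)=e^{y'/2}e^{x'}e^{y'/2}.
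\end{gather*}
Thus $\mu$ is the composition of $\Theta$ with $(x,y)\mapsto e^xe^y$. The same formulas make sense for complex $x,y$.

\begin{lemma}\label{change}
(a) For $(x,y)\in A\times B$ and $t\in\C$, we have $\mu(tx,ty)=e^{t(x+y)}$ whenever the left side is defined.

(b) $\Theta$ restricts to a homeomorphism of $A\times B$, and $\langle u\otimes v,F\rangle=\langle u\otimes v,\delta\cdot F\circ\Theta\rangle$ for test functions $F$. For real $t$, the same holds for $\Theta_t$ and $\delta_t$ on their domain of definition.
\end{lemma}

\begin{proof}
(a) In the notation of Lemma \ref{solv}, let $X=\ad x_0$ and $Y=\ad y_0$. Then $[x,y]=-Xp_1-Yp_2$, and
\[
x'=\Big(x_0+\frac X2\coth\frac X2\,p_1\Big)+p_2,\qquad y'=-p_1+\Big(y_0-\frac{Y/2}{\sinh(Y/2)}\,p_2\Big).
\]
The subalgebras $\R x_0+\fu_1$ and $\R y_0+\fu_2$ commute. By (\ref{abelian}), the corresponding factors of $\mu$ are $e^{x_0}$ and $e^{y_0}$. The computation for $(tx,ty)$ is the same.

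(b) The map $\theta$ induces the identity on $\fl^2$. Consider a fiber of $\g^2\to\fl^2$ that meets $A\times B$. On it, $\theta$ descends modulo each $\n_{k+1}$ and is affine along the layer $\n_k/\n_{k+1}$. If $X,Y$ now denote the commuting actions of $x,y$ on this layer, the linear part is
\[
(\xi,\zeta)\longmapsto(\xi-Xa(X)\gamma,\ \zeta-Yb(Y)\gamma),\qquad\gamma=X\zeta-Y\xi.
\]
Its determinant is $\det\big(1+XY(a(X)-b(Y))\big)$, which equals $1$ by Lemma \ref{layers}(a). So $\theta$ is bijective on the fiber, and $\delta=1$ there. Since $\theta$ keeps every point in its orbit, it restricts to a homeomorphism of $A\times B$.

The group $\exp\n$ preserves Lebesgue measure. So $u\otimes v$, regarded as a generalized function, is invariant under $\exp\n\times\exp\n$. Hence it equals its pullback by $\theta$ wherever $\theta$ is a local diffeomorphism. This gives the integral formula for $\theta$. The substitution $(x,y)\mapsto(e^{\ad y/2}x,y)$ preserves $u\otimes v$, because $u$ is invariant. The statement for $\Theta_t$ follows in the same way.
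\end{proof}

In particular, $(x,y)\mapsto e^xe^y$ is proper on $A\times B$, with image $e^{A+B}$.

\subsection{Continuation to complex $t$}

Let $J(x,y)=j(x)j(y)$, and let $\mathcal R$ be the ring of entire functions on $\g_\C^2$ divided by powers of $J$. Let $\mathcal X$ be the set of points $(tx,ty)$, with $t\in\C$ and $(x,y)\in A\times B$, at which $J\neq0$. By (\ref{mult}) and Lemma \ref{change}(a), at each point of $\mathcal X$ there are unique holomorphic germs $Z',\kappa'$ with
\[
e^{Z'}=\mu,\qquad\kappa'=\delta\cdot\big(J/j(Z')\big)^{1/2},
\]
such that $Z'=x+y$ and the square root equals $1$ at that point.

For every $k$, these germs agree to order $k$ along $\mathcal X$ with functions whose components lie in $\mathcal R$. To see this, realize $\g_\C$ by matrices and let $\pr$ be a linear projection of the matrix algebra onto $\g_\C$. Since $\alpha$ and $\beta$ are nilpotent matrices, $\delta$ and the entries of $\mu$ lie in $\mathcal R$. With $z=x+y$, the quantities
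\[
\varepsilon=\pr(e^{-z}\mu-1),\qquad\varepsilon'=1-j(z)/J
\]
have components in $\mathcal R$ and vanish on $\mathcal X$. Now $\zeta=Z'-z$ solves $\pr(e^{-z}e^{z+\zeta}-1)=\varepsilon$. So $\zeta$ is a power series in $\varepsilon$ whose coefficients are entire functions of $z$ divided by powers of $j(z)$. Expanding $1/j(z)$ and the square root, we obtain $Z'$ and $\kappa'$ as power series in $\varepsilon,\varepsilon'$ over $\mathcal R$. It remains to truncate these series.

Fix a compact set $Q\subset\g$, and let $k$ bound the order of $u\otimes v$ near $\{(x,y)\in A\times B:x+y\in Q\}$. Choose $R$ and $P$, with components in $\mathcal R$, that agree with $Z'-x-y$ and $\kappa'$ to order $k$ along $\mathcal X$. Put
\[
S_t\phi(x,y)=P_t\sum_{|\gamma|\le k}\frac{R_t^\gamma}{\gamma!}\,(\partial^\gamma\phi)(x+y).
\]
If $t$ is real or $\phi$ is holomorphic, then $S_t\phi$ and $\kappa'_t\,\phi\circ Z'_t$ have the same $k$-jet at every point of $A\times B$ where $J_t\ne0$. Recall that a distribution of order $k$ annihilates test functions whose $k$-jets vanish on its support \cite[Theorem 2.3.3]{Ho}.

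\begin{lemma}\label{entire}
Let $u',v'$ be products of $u,v$ with smooth invariant functions. Let $t\in\C$ be such that $J_t\ne0$ on $\supp(u'\otimes v')$. Then
\[
\langle u'\otimes v',S_t\phi\rangle=\langle u'*_\g v',\phi\rangle
\]
for all smooth $\phi$ supported in $Q$.
\end{lemma}

\begin{proof}
The map $\Theta_t$ tends to the identity as $t\to0$. Apply the change of variables $\Theta_t$ in Lemma \ref{local}. This gives the identity for all $u',v'$ and all real $t$ in an interval $[0,t_0]$ that does not depend on $u',v'$. For $N$ large and independent of $u',v'$, the function
\[
t\longmapsto\big\langle u'\otimes v',\ J_t^N\,\big(S_t\phi-\phi(x+y)\big)\big\rangle
\]
is entire. It vanishes on $[0,t_0]$, because $J_t$ is a product of invariant functions of $x$ and of $y$. So it vanishes identically. For the given $t$, apply this to $u'/j(t\,\cdot)^N$ and $v'/j(t\,\cdot)^N$.
\end{proof}

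\subsection{Singular points and compact factors}

The value $t=1$ need not be allowed in Lemma \ref{entire}. We reach it by averaging over a circle, which requires analytic test functions.

\begin{proof}[Proof of Proposition \ref{P-noosc}]
We first finish the case $[A,B]\subset\n$. For $f\in C_c^\infty(G)$ put
\[
Tf(x,y)=\delta\,q(x)q(y)f(\mu(x,y))-q(x+y)f(e^{x+y}).
\]
Choose $\chi\in C_c^\infty(\g^\circ)$ equal to $1$ near the compact set $(A+B)\cap\exp^{-1}(\supp f)$. By Lemma \ref{change}, we must show that
\begin{equation}\label{goal}
\langle u\otimes v,\chi(x+y)\,Tf\rangle=0.
\end{equation}
Let $Q=\supp\chi$ and $\Sigma=(A+B)\cap\supp d\chi$. The compact set $\exp\Sigma$ is disjoint from $\supp f$.

Embed $G$ as a closed analytic submanifold of a Euclidean space \cite{Gr}. Extend $f$ to a test function vanishing near $\exp\Sigma$, and convolve it with Gaussians. We obtain entire functions $f_n$ that tend to $f$ in $C^\infty(G)$ and tend to $0$ uniformly on a complex neighborhood of $\exp\Sigma$. Hence there is $r_0>0$ with the following properties. For $|t-1|\le r_0$, the functions
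\[
\phi_{n,t}(z)=q(tz)f_n(e^{tz})\qquad\text{and}\qquad Tf_n(tx,ty)
\]
are holomorphic near $Q$ and near $\{(x,y)\in A\times B:x+y\in Q\}$, respectively. Moreover, $\phi_{n,t}\to0$ with all derivatives near $\Sigma$, uniformly in $t$.

For each $(x,y)$ there is $0<r\le r_0$ such that $J_t(x,y)\ne0$ on the circle $|t-1|=r$. This is an open condition on the characteristic polynomials of $\ad x$ and $\ad y$. Decompose $u$ and $v$ by a sufficiently fine partition of unity consisting of functions of the characteristic polynomial. Only finitely many products $\omega=u'\otimes v'$ of pieces contribute to (\ref{goal}), and for each of them one radius $r$ works on all of $\supp\omega$.

For $|t-1|=r$ we have $Tf_n(tx,ty)=\kappa'_t\,\phi_{n,t}(Z'_t)-\phi_{n,t}(x+y)$ near the relevant part of $\supp\omega$; the sign is fixed by (\ref{mult}). Lemma \ref{entire}, applied to $\chi\phi_{n,t}$, gives
\[
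\langle\omega,\chi(x+y)\,Tf_n(tx,ty)\rangle=\langle\omega,\ \chi(x+y)\,S_t\phi_{n,t}-S_t(\chi\phi_{n,t})\rangle.
\]
By the Leibniz rule, every term on the right contains a derivative of $\chi$. So the right side involves $\phi_{n,t}$ only near $\Sigma$, and it tends to $0$ uniformly on the circle. The left side is holomorphic in the disc $|t-1|\le r$, so it tends to $0$ at $t=1$. This proves (\ref{goal}).

In the general case take $\g=\g_0\oplus\g_1$ as in Lemma \ref{layers}(b), and write $y=y_0+y_1$. Replacing $y$ by $y_1$ changes $e^{x+y}$ and $e^xe^y$ only by elements of $G_c$. Hence the projection $B\to B_1$ is proper and $(A,B_1)$ is admissible.

The pair $(A,B_1)$ has no oscillator pairs either. Indeed, let $\h$ be generated by $(x,y)\in A\times B$, and let $\h_1$ be its projection to $\g_1$, which is solvable. The radical of $\h$ maps onto $\h_1$ and has abelian image in $\g_0$, so $[\h_1,\h_1]\subset\h$. An oscillator subalgebra of the algebra generated by $x,y_1$ has its Heisenberg part in $[\h_1,\h_1]$. Changing the $\g_0$-component of its fourth generator, we would get an oscillator subalgebra of $\h$.

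Thus the case already treated applies to $(A,B_1)$. It gives the properness of $e^xe^y$ on $A\times B$ and the inclusion $e^Ae^B\subset e^{A+B}G_c$. It suffices to prove (\ref{main}) on the universal cover $G_0\times G_1$, for test functions $f=f_0\otimes f_1$ with $f_0$ a matrix coefficient of the compact group $G_0$. Put $y(s)=sy_0+y_1$. The function
\[
s\longmapsto\big\langle u\otimes v,\ q(x)q(y(s))f(e^xe^{y(s)})-q(x+y(s))f(e^{x+y(s)})\big\rangle
\]
is entire. Its $n$-th derivative at $0$ is the difference of the two sides of (\ref{main}) for the pair $(u,v_n)$, evaluated at $f$, where
\[
\langle v_n,\phi\rangle=\partial_s^n\langle v,\phi(y(s))\rangle\big|_{s=0}.
\]
Each $v_n$ is invariant and supported in $B_1$, so all these derivatives vanish. Now take $s=1$.
\end{proof}

\section{Convolution below $2\pi$}

In this section $(A,B)$ is convolvable and $\rho(x)+\rho(y)<2\pi$ on $A\times B$. Unless stated otherwise, all groups are simply connected. The set
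\[
\Omega=\Omega(\g)=\{(t,x,y)\in\R\times\g^2:(tx,ty)\in\D\}
\]
is open and contains $\{0\}\times\g^2$, and $Z_t$ and $\kappa_t$ are analytic on it. By Lemma \ref{exp}(a), $\D$ and $\Omega$ are preimages of open subsets of $\fl^2$ and $\R\times\fl^2$.

\subsection{Simple quotients}

The Hermitian case of the next lemma is a variant of the global hyperbolicity theorem of Hedicke and Neeb \cite{HN}. We need it on the boundary of the cone as well, and we give a direct proof.

\begin{lemma}\label{compact}
Let $\s$ be a simple quotient of $\g$. Let $O_1,O_2\subset\s$ be the images of orbits in $A,B$, and let $z\in V(\s)$. Then
\[
\{(t,x,y)\in\Omega(\s):0\le t\le1,\ x\in O_1,\ y\in O_2,\ Z_t(x,y)=z\}
\]
is relatively compact in $\Omega(\s)$. If $\s$ is compact, then $[0,1]\times O_1\times O_2\subset\Omega(\s)$.
\end{lemma}

\begin{proof}
We compute $\rho$ and $V$ in $\s$. The claim is clear if one orbit is $\{0\}$. If $\s$ is compact, then $\rho$ is an invariant norm. By (\ref{gauge}), $\rho(\log e^{sx}e^{sy})\le\rho(x)+\rho(y)<2\pi$ for $s\le1$, as long as the arc stays in $\exp V$. So the arc never leaves $\exp V$. By Lemma \ref{herm}, the remaining case is $O_1,O_2\subset C$. For $t=0$, the equation $\ell(x)+\ell(y)=\ell(z)$ bounds $x$ and $y$.

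The map $(t,\epsilon)\mapsto t^{-1}\log(e^{t\epsilon h}e^{tz})$ is analytic near $[0,1]\times\{0\}$. So there are $0<\epsilon_0<1$ and $r<2\pi$ with $\rho(\log e^{t\epsilon h}e^{tz})\le tr$ for $0\le t\le1$ and $0\le\epsilon\le\epsilon_0$. Given a point $(t,x,y)$ of our set with $t>0$, consider
\[
g_\epsilon(s)=e^{t\epsilon h}e^{stx}e^{sty},\qquad w=g_\epsilon^{-1}\dot g_\epsilon=t(e^{-st\ad y}x+y)\in C\qquad(0\le s\le1).
\]

Suppose that $\epsilon>0$ and that $g_\epsilon$ lies in $\exp V$. By (\ref{gauge}), $\log g_\epsilon(s)\in\operatorname{int}C$. So we can write $\log g_\epsilon(s)=a(s)X(s)$, with $X(s)\in\fk$, $a(s)\in S$, $a(0)=1$ and $P=a^{-1}\dot a\in\fp$. Then
\begin{equation}\label{frame}
w':=a^{-1}w=\frac{1-e^{-\ad X}}{\ad X}\dot X+(e^{-\ad X}-1)P\in C.
\end{equation}
Taking $\fk$-components gives $\dot X\in(C\cap\fk)+[X,\fk]$. Hence the eigenvalues of $H(X(s))$ are nondecreasing, and they lie in $[t\epsilon,tr]$. In particular, $g_\epsilon$ lies in $\exp\{\rho\le r\}$, which is closed by Lemma \ref{exp}(c).

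The set of $\epsilon\in[0,\epsilon_0]$ for which $g_\epsilon$ lies in $\exp V$ is open and contains $0$. We have just seen that it is also closed. So it is the whole interval, and $g_0$ too lies in $\exp\{\rho\le r\}$.

It remains to bound $x$ and $y$. Take $\epsilon=\epsilon_0$; the constants below depend only on $\s$, $r$ and $\epsilon_0$. By (\ref{frame}), $\frac d{ds}\ell(X)=\ell(w')\geq c|w'|$, so $\int_0^1|w'|\,ds=O(t)$. The inverse of $e^{-\ad X}-1$ on $\fp$ has norm $O(1/t)$, so $\int_0^1|P|\,ds=O(1)$. Thus $a(s)$ is bounded, and $\int_0^1|w|\,ds=O(t)$. Since $\ell(w)\geq t\ell(y)$, this bounds $y$, and then $x$.
\end{proof}

\subsection{A complete flow}

We call a map on $\D$ \emph{triangular} if, for each $k$, it descends modulo $\n_k$, and its reduction modulo $\n_{k+1}$ is affine along the cosets of $\n_k\times\n_k$. The next lemma gives a global solution of the first Kashiwara--Vergne equation.

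\begin{lemma}\label{KV1}
There are smooth triangular maps $F,F':\D\to\g$, vanishing at the origin, such that
\[
x+y-Z=(1-e^{-\ad x})F+(e^{\ad y}-1)F'.
\]
\end{lemma}

\begin{proof}
For $(x,y)\in\D$, the arc $e^{s\bar x}e^{s\bar y}$ has a logarithm $\bar Z(s)\in V(\fl)$, which extends holomorphically to a neighborhood of $[0,1]$. The function $j(\bar Z(s))$, with $j$ computed in $\g$, is nonzero at $s=0$ and $s=1$. Choose a path $\gamma$ from $0$ to $1$ in this neighborhood that avoids its zeros. The same path serves for all nearby $(\bar x,\bar y)$. By Lemma \ref{exp}(a), along $\gamma$ there is a unique lift $Z(s)\in\g_\C$ with $e^{Z(s)}=e^{sx}e^{sy}$. It is holomorphic and joins $0$ to $Z(x,y)$.

Put $w=e^{-s\ad y}x+y$ and $b=\psi(\ad Z(s))w$, where $\psi(\lambda)=(\lambda-1+e^{-\lambda})/(1-e^{-\lambda})^2$. Then $\dot Z=w+(1-e^{-s\ad y}e^{-s\ad x})b$. Equivalently,
\[
\dot Z-x-y=(1-e^{-s\ad x})b+(1-e^{-s\ad y})(e^{-s\ad x}b-x).
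\]
Hence a solution is
\[
F=-\operatorname{Re}\int_\gamma\frac{1-e^{-s\ad x}}{1-e^{-\ad x}}\,b\,ds,\qquad
F'=-\operatorname{Re}\int_\gamma\frac{1-e^{-s\ad y}}{e^{\ad y}-1}\,(e^{-s\ad x}b-x)\,ds.
\]
These operations commute with passage to quotients. In $\g/\n_{k+1}$ the ideal $\n_k/\n_{k+1}$ is abelian, so a bracket containing two of its elements vanishes. Therefore brackets, and holomorphic functions of $\ad$ applied to vectors, are affine along this ideal. So is $Z(s)$, by (\ref{abelian}). Thus $F$, $F'$ and $Z$ are triangular. Finally, we glue these solutions by a partition of unity depending only on $(\bar x,\bar y)$.
\end{proof}

Let $\xi$ be the vector field on $\Omega$ given by
\[
\dot t=1,\qquad\dot x=[F_t+Z_t,x],\qquad\dot y=[F'_t,y].
\]
Along its integral curves, $x$ and $y$ stay in their orbits. By Lemma \ref{KV1},
\begin{align*}
e^{-tx}\,\frac d{dt}(e^{tx}e^{ty})\,e^{-ty}
&=x+y+(e^{-t\ad x}-1)(F_t+Z_t)+(1-e^{t\ad y})F'_t\\
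&=e^{-t\ad x}Z_t.
\end{align*}
This says that $\frac d{dt}e^{tZ_t}=Z_te^{tZ_t}$. Hence $Z_t$ is constant along $\xi$.

\begin{lemma}\label{flow}
Let $\mathcal F$ be the set of $(t,x,y)\in\Omega$ with $0\le t\le1$, $(x,y)\in A\times B$ and $Z_t(x,y)\in V$. The flow of $\xi$ gives a homeomorphism
\[
[0,1]\times\{(x,y)\in A\times B:x+y\in V\}\longrightarrow\mathcal F
\]
that transforms $x+y$ into $Z_t$. In particular, $(t,Z_t):\mathcal F\to[0,1]\times V$ is proper.
\end{lemma}

\begin{proof}
It suffices to show that every integral curve through a point of $\mathcal F$ exists for all $t\in[0,1]$. Consider first its projection to $\R\times\fl^2$. The central components of $\bar x,\bar y$ are constant, and the simple components are controlled by Lemma \ref{compact}. The numbers $\rho(x)$, $\rho(y)$ and $\rho(Z_t)$ are constant and less than $2\pi$. So the projected curve stays in a compact subset of the image of $\Omega$, and it exists on $[0,1]$. By triangularity, lifting it through each layer amounts to solving a linear inhomogeneous differential equation.
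\end{proof}

\begin{proof}[Proof of Theorem \ref{T-star}]
Properness is the case $t=1$ of Lemma \ref{flow}. By the same lemma,
\[
W_t=(Z_t)_*(\kappa_t\,u\otimes v)-u*_\g v\qquad(0\le t\le1)
\]
is a continuous family of distributions on $V$. Let $W$ be the corresponding distribution on $(0,1)\times V$. We must show that $W=0$.

Let $\tau\,dt+\zeta$ be a covector in $\WF_a(W)$, and suppose that $\tau\ne0$. The term $u*_\g v$ does not depend on $t$, so by (W1) this covector belongs to the wave front set of the first term. By (W1) and (W2), its pullback under $(t,Z_t)$ vanishes, at some point of $\mathcal F$, on $\partial_t$ and on all adjoint vector fields. So the pullback vanishes on $\xi$ there. But its value on $\xi$ is $\tau$. Hence $\tau=0$ throughout $\WF_a(W)$.

Suppose that $(t_1,z_1)\in\supp W$, and let $Q\subset V$ be a closed ball centered at $z_1$. The part of $\mathcal F$ over $Q$ is compact. So by Lemma \ref{local}, $W_t$ vanishes in the interior of $Q$ for all small $t$. For large $M$, the function $t+M|z-z_1|^2$ therefore attains a minimum on $\supp W$. Its differential has $\tau=1$, which contradicts (W3).
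\end{proof}

\begin{proposition}\label{P-small}
Suppose in addition that $(A,B)$ is admissible for a connected group $G$. Then the conclusions of Theorem \ref{T-main} hold, and $e^Ae^B=e^{A+B}$.
\end{proposition}

\begin{proof}
Let $(x,y)\in A\times B$. By Lemmas \ref{herm} and \ref{compact}, the arc $e^{s\bar x}e^{s\bar y}$ stays in $\exp V(\fl)$ in the simply connected group of $\fl$. Let $\bar z$ be either the logarithm of its endpoint or $\bar x+\bar y$. We claim that $\rho(\bar z)\le\rho(x)+\rho(y)$, with $\rho$ computed in $\g$.

An irreducible subquotient of $\g_\C$ is a tensor product of modules $U_i$ for the center and the simple ideals of $\fl$. The largest imaginary part of an eigenvalue on it is the sum of the corresponding quantities $m_i$ for the $U_i$. So it suffices to show that $m_i(\bar z)\le m_i(\bar x)+m_i(\bar y)$. This is clear for the center. It is also clear for noncompact ideals, where $\bar x$ or $\bar y$ has component $0$. For compact ideals, $m_i$ is invariant and sublinear, and we use (\ref{gauge}).

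Thus $A\times B\subset\D$ and $A+B\subset V$. By Lemma \ref{flow}, a homeomorphism of $A\times B$ transforms $e^{x+y}$ into $e^xe^y$. This gives properness and the equality of the images. To obtain (\ref{main}), multiply the identity of Theorem \ref{T-star} by $q$ and push it forward to $G$.
\end{proof}

\section{The global formula and the oscillator group}

\begin{proof}[Proof of Theorem \ref{T-main}]
Choose $\epsilon>0$ with $\osc(A,B)+2\epsilon<2\pi$. Take a locally finite partition of unity $(\psi_i)$ on $\g$, consisting of smooth functions of the characteristic polynomial of $\ad x$, such that $\rho$ varies by less than $\epsilon$ on each $\supp\psi_i$. Let $A_i$ and $B_l$ be the supports of $\psi_iu$ and $\psi_lv$.

Each pair $(A_i,B_l)$ is admissible. If it contains an oscillator pair, then $\rho(x)+\rho(y)<2\pi$ on all of $A_i\times B_l$. So either Proposition \ref{P-noosc} or Proposition \ref{P-small} applies to it. In both cases $e^{A_i}e^{B_l}\subset e^{A_i+B_l}G_c$. By admissibility, a compact subset of $G$ meets only finitely many of the sets $e^{A_i+B_l}G_c$. Hence $e^xe^y$ is proper on $A\times B$, and (\ref{main}) follows by summation.
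\end{proof}

\begin{proof}[Proof of Corollary \ref{C-classes}]
(a) For $y\in B$, the left logarithmic derivative of $s\mapsto e^{x+sy}$ is an average of conjugates of $y$. So $e^{x+y}$ stays at bounded distance from $e^x$ in a left-invariant metric, and the pair is admissible. The derived algebra of the algebra generated by $x,y$ lies in the span of $B$. All elements of that span have bounded orbits, so it contains no Heisenberg algebra. Thus there are no oscillator pairs.

(b) If $G$ is exponential, $\ad(x+y)$ has no nonzero imaginary eigenvalue, and (\ref{bounded}) gives $[x,y]=0$. If $G$ is complex, $e^{t\ad(x+y)}x$ is bounded for $t\in\C$, with the same conclusion. For any admissible pair, Lemma \ref{herm} shows that $\bar x,\bar y$ generate a subalgebra of the sum of a compact algebra and an abelian one. Its solvable subalgebras are abelian. So the Heisenberg part of an oscillator subalgebra would lie in $\n=[\g,\fr]$, which is impossible if $\n$ is abelian.
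\end{proof}

\begin{proof}[Proof of Theorem \ref{T-sharp}]
In the algebra (\ref{oscalg}), the orbit of $ah$ is the paraboloid of points
\[
x_w=e^{\ad w}(ah)=ah-iaw-\tfrac a2|w|^2c\qquad(w\in\C).
\]
The group acts on the parameter $w$ by Euclidean motions. Let $u=v$ be the image of Lebesgue measure on $\C$. Two distinct points of the orbit generate the whole algebra, so $\osc=2a$.

Since $e^{2ia}\ne1$, the map
\[
\Gamma(m,\sigma)=e^m\exp(2ah+\sigma c)\,e^{-m}
\]
is a closed embedding of $\C\times\R$ in $G$. Write $w=m+d$ and $w'=m-d$. Then
\begin{equation}\label{sum}
e^{x_w+x_{w'}}=\Gamma(m,-a|d|^2).
\end{equation}
On the other hand, $e^{x_w}e^{x_{w'}}=e^m(e^de^{ah}e^{-2d}e^{ah}e^d)e^{-m}$. With $\zeta=e^{ia}$, we have for $d,n\in\C$
\begin{align*}
e^de^{ah}e^{-2d}e^{ah}e^d&=\exp\big((1-\zeta)^2d+\tfrac12(\sin2a-4\sin a)|d|^2c\big)\,e^{2ah},\\
e^ne^{2ah}e^{-n}&=\exp\big((1-\zeta^2)n-\tfrac12\sin2a\,|n|^2c\big)\,e^{2ah}.
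\end{align*}
Taking $n=-i\tan(a/2)\,d$, we obtain
\begin{equation}\label{product}
e^{x_w}e^{x_{w'}}=\Gamma\big(m+n,\,-2\tan(a/2)\,|d|^2\big).
\end{equation}
Both (\ref{sum}) and (\ref{product}) are proper maps of $(m,d)$, and $q$ is a nonzero constant on $A$ and on $A+B$. Since $\tan(a/2)<0$, the left side of (\ref{main}) has support $\Gamma(\{\sigma\le0\})$, while the right side has support $\Gamma(\{\sigma\geq0\})$.
\end{proof}

\section{Bi-invariant differential operators}

\begin{proof}[Proof of Theorem \ref{T-op}]
Left-invariant vector fields pull back to fields whose coefficients are entire functions divided by $j$. Also $dq/q=dj/2j$. So for large $N$ the operator
\[
E=j^N(q^{-1}\circ\partial_p\circ q-\Delta_p)
\]
has entire coefficients. By \cite[Theorem 1.4]{ADS}, the germ at $0$ of $\partial_p\circ q-q\circ\Delta_p$ lies in the right ideal generated by the $\adj_i$ in the ring of germs of analytic differential operators. Invariant functions commute with the $\adj_i$. Hence $E=\sum\adj_i\circ M_i$ near $0$, with analytic $M_i$ of order at most some $k$.

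The fields $\adj_i$ commute with dilations. So each homogeneous component of $E$ has such an expression, with polynomial operators of order at most $k$. The sum of these components converges to $E$ locally uniformly on $\g_\C$.

Write operators with their coefficients on the right. Then $(M_i)\mapsto\sum\adj_i\circ M_i$, restricted to order at most $k$, is a morphism of free $\mathcal O$-modules of finite rank on $\g_\C$. By Cartan's closure theorem and Theorem B \cite{GR}, it has closed range on global sections. Thus $E$ lies in the range, and we divide by $j^N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-op}]
Let $Q$ be an invariant distribution on an open subset of $G$. By Theorem \ref{T-op},
\[
q^{-1}\exp^*(Q*_G\eta(p))=(q^{-1}\exp^*Q)*_\g p\qquad\text{wherever }j\ne0.
\]
This gives (a). For (b), every nonzero bi-invariant operator is convolution with some $\eta(p)$, $p\neq0$. By Ra\"is \cite{Ra}, there is an invariant tempered distribution $P$ on $\g$ with $P*_\g p=\delta_0$. By Lemma \ref{exp}(b), $Q=\exp_*(qP|_V)$ is a distribution on $\exp V$, and the displayed identity gives $Q*_G\eta(p)=\delta_1$.
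\end{proof}

\end{document}
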